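\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}

\title[Miyawaki type lift of three modular forms]
{Miyawaki type lift for $GSpin(2,10)$ attached to three elliptic modular forms}
\author{Claude}
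\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim and Yamauchi obtained a cusp form for $Spin(2,10)$ by pairing the Ikeda type lift for $E_{7,3}$ of an elliptic eigenform $f$ with an eigenform $h$ of weight $k_h=k_f+8$. We allow every weight $k_h\ge k_f+8$ and decompose the resulting vector valued form completely. This gives a non-zero Hecke eigen cusp form of level one for every triple $(f,g,h)$ of eigenforms with $k_h\ge k_f+k_g+4$, where $g$ is a cusp form or $E_4$. We determine its Satake parameters in $Spin(12,\C)$, and hence its standard and half-spin $L$-functions. The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}
One of the few explicit ways of producing holomorphic Hecke eigenforms of level one on a group of higher rank is due to Ikeda. He lifted elliptic cusp forms to Siegel cusp forms \cite{Ik}, restricted the lift to block diagonal matrices, and integrated over one of the blocks \cite{Ik1}. The outcome is known as the Miyawaki lift.

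Kim and Yamauchi carried both steps over to $E_{7,3}\supset SL_2\times Spin(2,10)$. Write $k_f$ for the weight of an elliptic modular form $f$ of level one. To a cuspidal eigenform $f$ they attached a cusp form $F_f$ of weight $k_f+8$ on the exceptional domain $\frak T$ \cite{KY}. For a cuspidal eigenform $h$ with $k_h=k_f+8$, they then defined a cusp form $\F_{f,h}$ on the domain $\frak T_2$ of $Spin(2,10)$. By \cite[Theorem 1.1]{KY1} it is an eigenform with standard $L$-function
\begin{equation}\label{old}
L(s,\pi_f\times\pi_h)\,\zeta(s)\prod_{i=-3}^3\zeta(s+i),
\end{equation}
under two hypotheses: that $\F_{f,h}\neq0$, and that the functorial transfer to $GL_{12}$ exists. They removed the first one in \cite{KY2}. For $SO(2,10)$, a transfer of the required kind comes from the extension of Arthur's classification to inner forms \cite{Ta}. It rests on the stable trace formula, and it sees only the image of a Satake parameter in $O(12,\C)$.

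In this paper we show that this lift is the degenerate member of a lift of \emph{three} modular forms, which appears once the condition $k_h=k_f+8$ is dropped.

Let $\B_k$ be the set of normalized eigenforms in $S_k(SL_2(\Z))$ for $k>4$, and let $\B_4=\{E_4\}$. For $f,g,h$ in these sets, with $f$ and $h$ cuspidal, let $\alpha_p^{\pm1},\gamma_p^{\pm1},\beta_p^{\pm1}$ be the respective Satake parameters. They have absolute value one by Deligne's theorem, except that $\gamma_p=p^{3/2}$ for $g=E_4$. All $L$-functions are the Euler products formed from these parameters.

Write a point of $\frak T$ as $\begin{pmatrix}Z&w\\ w^*&\tau\end{pmatrix}$, or as $(Z,w,\tau)$, where $Z\in\frak T_2$, $w\in\frak C_\C^2\simeq\C^{16}$, $w^*={}^t\bar w$ and $\tau\in\mathbb H$. Let $\Po_\nu$ be the space of homogeneous polynomials of degree $\nu$ in $w$. In Section 3 we correct the $\nu$-th Taylor coefficient along $w=0$ to a covariant differential operator $D_\nu$. If $\nu=k_h-k_f-8\ge0$, then
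\begin{equation}\label{integral}
\F_{f,h}(Z,w)=\int_{SL_2(\Z)\bs\mathbb H}D_\nu F_f(Z,w,\tau)\,\overline{h(\tau)}\,({\rm Im}\,\tau)^{k_h-2}\,d\tau
\end{equation}
is a cusp form on $\frak T_2$ with values in $\Po_\nu$. For $\nu=0$ it is the form of \cite{KY1}. The space $\Po_\nu$ is a direct sum of irreducible $Spin(10)$-modules $\Po_{a,b}$ with $a+2b=\nu$.

\begin{theorem}\label{main}
Let $f,h$ be normalized cuspidal eigenforms with $k_h\ge k_f+8$. Then
$$\F_{f,h}=\sum_{4\le k\le k_h-k_f-4}\ \sum_{g\in\B_k}\F_{f,g,h},$$
where every summand has the following properties.
\begin{enumerate}
\item $\F_{f,g,h}$ is a non-zero Hecke eigen cusp form with values in $\Po_{a,b}$, where $a=k_g-4$ and $2b=k_h-k_f-k_g-4$. It generates an irreducible cuspidal representation $\Pi=\Pi_{f,g,h}$ of $PGSpin(2,10)(\A)$, unramified at all primes.
\item The Satake parameter of $\Pi_p$ is the class $s(\alpha_p,\gamma_p,\beta_p)$ in $Spin(12,\C)$ defined by \eqref{family}. Its eigenvalues in the standard representation are
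$$\{\alpha_p^{\pm1}\beta_p^{\pm1},\ \gamma_p^{\pm1}p^{\pm1/2},\ \gamma_p^{\pm1}p^{\pm3/2}\}.$$
\item With $j$ running over $\pm\frac12,\pm\frac32$, the $L$-functions of degrees $12$, $32$, $32$ are
\begin{align*}
L(s,\Pi,{\rm St})&=L(s,\pi_f\times\pi_h)\prod_jL(s+j,\pi_g),\\
L(s,\Pi,{\rm Spin}^+)&=L(s,\pi_f\times{\rm Sym}^2\pi_g)\prod_{i=-2}^2L(s+i,\pi_f)\prod_jL(s+j,\pi_h\times\pi_g),\\
L(s,\Pi,{\rm Spin}^-)&=L(s,\pi_h\times{\rm Sym}^2\pi_g)\prod_{i=-2}^2L(s+i,\pi_h)\prod_jL(s+j,\pi_f\times\pi_g).
\end{align*}
\item $\Pi$ has a transfer to $GL_{12}(\A)$ which matches the Satake parameters at all primes. It is $(\pi_f\boxtimes\pi_h)\boxplus{\rm Speh}(\pi_g,4)$ if $g$ is cuspidal, and $(\pi_f\boxtimes\pi_h)\boxplus1_{GL_7}\boxplus1$ if $g=E_4$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\nu\le6$ only $g=E_4$ occurs, and the standard $L$-function is \eqref{old}. Thus the case $\nu=0$ contains \cite[Theorem 1.1]{KY1} without its hypotheses. The first lifts of three cusp forms have $f=g=\Delta$ and $k_h=28$. The local computation in \cite{KY1} leaves a parameter $b_p$ undetermined. Theorem \ref{main} explains it: $b_p=\gamma_pp^{-3/2}$.
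\end{remark}

\begin{remark}
The functions $D_\nu F_f$ determine the Taylor series of $F_f$. Hence the theorem gives the whole spectral decomposition of $F_f$ under $SL_2\times Spin(2,10)$. The shape of (2) corresponds to the Arthur parameter $(\pi_f\boxtimes\pi_h)\boxplus\pi_g[4]$. We make no claim about the multiplicity of $\Pi$ in the full cuspidal spectrum.
\end{remark}

The proof has three parts. A computation on an open orbit of $SL_2\times Spin(12)$ shows that the Satake parameters are $s(\alpha_p,*,\beta_p)$. Next, the first Fourier--Jacobi coefficient of $F_f$ is the product of a theta series and the Maass lift of $f$. The theta series splits into eigenfunctions indexed by $g$, and a second computation shows that the corresponding products have parameters $s(\alpha_p,\gamma_p,*)$. Together these determine the parameters. Finally, we isolate each $g$ in the Fourier coefficients of index $\diag(1,n)$, and express these by Rankin--Selberg $L$-values at $s=2$.

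Several ideas are borrowed. The open orbit is the one used in \cite{KY1}, following \cite{Ik1}, and our treatment of it is an elementary instance of the theory in \cite{Sa}. The passage from Eisenstein series to cusp forms is Ikeda's \cite{Ik}. The operator $D_\nu$ is modeled on \cite[\S3]{EZ}. See \cite{KP,Na} for such operators in general, and \cite{CG} for Taylor coefficients of Ikeda lifts in the Siegel case. Spinor $L$-functions of Miyawaki lifts in that case were found in \cite{He,Ha}. The scalar valued theta series on $\frak T_2$ is studied in \cite{EK,FS}. The last step of the non-vanishing proof extends the unfolding in \cite{KY2} by the method of \cite{Za}.

Sections 2 and 3 contain notation and the facts we need about $F_f$. Section 4 describes two $p$-adic orbit spaces, and Section 5 computes Satake parameters. In Section 6 we prove Theorem \ref{main} apart from the non-vanishing, which is proved in Section 7.

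\section{Preliminaries}
\subsection{The exceptional domain and the dual pair}\label{pair}
We use the notation of \cite[\S\S2--3]{KY} and \cite[\S2]{KY1}. Thus $\frak C$ denotes the Cayley numbers, $N$ their norm, and $\frak o$ the integral Cayley numbers, which form an $E_8$ lattice. The spaces of Hermitian matrices of size $3$ and $2$ are $\frak J$ and $\frak J_2$. Put $\e(x)=e^{2\pi ix}$ and $q=\e(\tau)$. We write
$$Z=\begin{pmatrix}z_1&z\\ \bar z&z_2\end{pmatrix},\qquad w=\begin{pmatrix}w_1\\ w_2\end{pmatrix},\qquad Z_0=\diag(i,i).$$
The trace pairing of $T=(S,v,m)\in\frak J$ with $(Z,w,\tau)$ is $(S,Z)+(v,w)+m\tau$, where $(v,w)=\sum{\rm Tr}(v_i\bar w_i)$.

The group $G=E_{7,3}$ contains the commuting subgroups $G_1=SL_2$ and $G_2=Spin(2,10)$. Elements $x=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in G_1(\R)$ and $y\in G_2(\R)$ act by
\begin{align}
x(Z,w,\tau)&=\Big(Z-\frac{c\,ww^*}{c\tau+d},\ \frac{w}{c\tau+d},\ x\tau\Big),\label{act1}\\
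y(Z,w,\tau)&=\big(yZ,\ J(y,Z)w,\ \tau-(C(y,Z),ww^*)\big),\label{act2}
\end{align}
with automorphy factors $c\tau+d$ and $j(y,Z)$. Here $C(y,Z)\in\frak J_2(\C)$, and $J(y,Z)$ lies in $\C^\times Spin(10,\C)$, acting by a half-spin representation. Indeed, $G_2(\R)$ is generated by the translations in $Z$ and by the inversion, for which $J=\pm Z^{-1}$ and $C=Z^{-1}$. The subgroup $Spin_8\subset G_2$ fixes $z_1,z_2,\tau$ and acts on $z,w_1,w_2$ by its three representations of dimension $8$. We write $SO_8$ for the special orthogonal group of the $z$-space.

By \cite[\S11]{HU} we have $\Po_\nu=\bigoplus_{a+2b=\nu}\Po_{a,b}$, where $\Po_{a,b}$ is irreducible of highest weight $(\frac a2+b,\frac a2,\frac a2,\frac a2,\pm\frac a2)$. It is generated by the polynomials $P(w_2)N(w_2)^b$ with $P$ harmonic of degree $a$. For a power series $\phi$ in $w$, let $\phi^{(a)}$ be its projection to $\prod_b\Po_{a,b}$. The entries of $ww^*$ span the vector representation, and tensoring with it changes only one coordinate of a highest weight. Hence
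\begin{equation}\label{comm}
\text{$\phi\mapsto\phi^{(a)}$ commutes with multiplication by the entries of $ww^*$.}
\end{equation}

Fix an even weight $l$, and put $\Gamma_2=G_2(\Z)$. For a holomorphic map $\F:\frak T_2\to\Po_\nu$ put $(\F|y)(Z,w)=j(y,Z)^{-l}\F(yZ,J(y,Z)w)$. It is a cusp form if it is $\Gamma_2$-invariant and its Fourier expansion runs over $S>0$.

\subsection{Automorphic functions}
Let $\bar G$ be the adjoint group of $G$, let $H$ be the image of $G_1\times G_2$ in $\bar G$, and let $G'=PGSpin(2,10)$. There is an isogeny $H\to PGL_2\times G'$ of degree two. Each group $\G$ among $\bar G,H,G',PGL_2$ is reductive over $\Z$ and split over every $\Z_p$ (see \cite{Gro}, \cite[\S2]{KY1}). It is the quotient of its simply connected cover $\G^{sc}$ by a power of $\mu_2$. By strong approximation and the Hasse principle,
\begin{equation}\label{class}
\G(\A)=\G(\Q)\,\G(\R)^+\,\G(\widehat\Z),
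\end{equation}
and $\G(\Z)\cap\G(\R)^+$ is the image of $\G^{sc}(\Z)$. So a function on $\G^{sc}(\Z)\bs\G^{sc}(\R)$ is the same as a function on $\G(\Q)\bs\G(\A)/\G(\widehat\Z)$. This identification respects products, right derivatives, and pullbacks to $H$. We identify a modular form with its function on the group, for example $\F$ with $y\mapsto(\F|y)(Z_0,\cdot)$.

Let $P\subset\bar G$ and $P'\subset G'$ be the parabolic subgroups whose unipotent radicals are the translations by $\frak J$ and $\frak J_2$. Let $Q'\subset G'$ be the other maximal parabolic subgroup. The center of its unipotent radical consists of the translations in $z_1$, and its Levi subgroup $L$ has an isogeny onto $GL_1\times PGL_2\times PGSO_8$. There is only one cusp of each of these three types, that is, $\G(\Q)$ may be replaced in \eqref{class} by $P(\Q)$, $P'(\Q)$ or $Q'(\Q)$. Also \eqref{class} holds for $L$, $SO_8$ and $PGSO_8$. These facts follow from strong approximation for $E_6$ and from the uniqueness of the even unimodular lattices of signatures $(1,9)$ and $(8,0)$.

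For a function $\varphi$ on $G'(\Q)\bs G'(\A)$, we denote by $\varphi_S$, $S\in\frak J_2(\Q)$, its Fourier coefficients along the unipotent radical of $P'$.

\subsection{Satake parameters}\label{roots}
Over $\Z_p$, the positive roots of $H$ are $2\ve_0$ and $\ve_i\pm\ve_j$ for $1\le i<j\le6$. We arrange that the translations in $z_1,z_2,\tau$ have roots $\ve_1+\ve_2$, $\ve_1-\ve_2$, $2\ve_0$. We choose the sign of $\ve_6$ so that $\frac12(\ve_3+\ve_4+\ve_5+\ve_6)$ is a weight of $Spin_8$ on the $w_2$-space. In the basis $\ve_1,\dots,\ve_6$, put
$$\omega_\pm=\tfrac12(1,1,1,1,1,\pm1),\qquad\rho'=(5,4,3,2,1,0).$$
Let $V$ be the vector representation of $G_2$, and $V^\pm$ the half-spin representation of highest weight $\omega_\pm$. The representations ${\rm Spin}^\pm$ of the dual group are labeled by the same coordinates.

Let $\He_p(\G)$ be the spherical Hecke algebra, and $\He=\bigotimes_p\He_p(G')$. An eigenfunction of $\He_p(\G)$ has \emph{exponent} $\lambda$ if it has the same eigenvalues as the normalized principal series induced from $|\lambda|$. For our semisimple groups $-1$ is in the Weyl group, so its Satake parameter is the class of $p^\lambda$. For $\alpha=p^{u_1}$, $\eta=p^{u_2}$ and $\gamma=p^{u}$, we define $s(\alpha,\gamma,\eta)$ to be the class in $Spin(12,\C)$ with exponent
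\begin{equation}\label{family}
\big(u_1+u_2,\ u_1-u_2,\ u+\tfrac32,\ u+\tfrac12,\ u-\tfrac12,\ u-\tfrac32\big).
\end{equation}
The coefficients of $u_1,u_2,u$ lie in the root lattice, so this class depends only on $\alpha,\gamma,\eta$. It is unchanged if any of them is inverted.

The character lattice of the torus of $H$ is the root lattice of $E_7$. It is generated by the roots of $H$ and by $\ve_0+\frac12(1,-1,1,1,1,1)$, which is the root of a translation in $w_2$. Therefore the dual group of $H$ is the quotient of $SL_2(\C)\times Spin(12,\C)$ by a central element of order two. On the classes $(\diag(\eta,\eta^{-1}),s(\alpha,\gamma,\eta))$, this element acts by $(\gamma,\eta)\mapsto(-\gamma,-\eta)$.

\section{Ikeda type lift for $E_{7,3}$ and its Taylor coefficients}
\subsection{Fourier coefficients}
Let $f=\sum c(n)q^n$ and $l=k_f+8$. By \cite{KY} there is a cusp form $F_f$ of weight $l$ for $G(\Z)$ with Fourier coefficients
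\begin{equation}\label{AT}
A(T)=\det(T)^{(l-9)/2}\prod_p\widetilde f_T^p(\alpha_p)\qquad(T>0).
\end{equation}
Here $\widetilde f_T^p$ is a Laurent polynomial with extreme coefficients $1$, and we set it equal to $0$ if $T\notin\frak J(\Z_p)$. It depends only on the orbit of $T$ under the automorphisms of $\frak J(\Z_p)$ which preserve $\det$ up to a unit. Karel's formula (\cite{Ka}, see \cite[\S4.2]{KY3}) gives
\begin{equation}\label{BS}
B(S):=A(S,0,1)=\sum_{d\mid S}d^{\,k_f+3}c(\det S/d^2).
\end{equation}
Hence $M(Z)=\sum_{S>0}B(S)\e((S,Z))$ is the Maass lift of $f$, a cusp form of weight $l-4$ for $\Gamma_2$ (\cite{EK}, see \cite[\S3]{DKW}).

For large even $l'$, let $\mathcal E_{l'}$ be the Siegel Eisenstein series of weight $l'$ on $\frak T$, or the one of weight $l'-4$ on $\frak T_2$. Up to a non-zero constant, its coefficient at $T>0$, respectively at $S>0$ with $T=(S,0,1)$, is given by \eqref{AT} with $l'$ and $p^{(l'-9)/2}$ in place of $l$ and $\alpha_p$ (\cite{Ka,EK}, see \cite[\S4.1]{KY3}).

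\begin{lemma}\label{special}
Let $(\G,F)$ be $(\bar G,F_f)$ or $(G',M)$, and let $D(X)\in\He_p(\G)[X^{\pm1}]$. If $D(p^{(l'-9)/2})\mathcal E_{l'}=0$ for all large even $l'$, then $D(\alpha_p)F=0$.
\end{lemma}
\begin{proof}
We treat $\bar G$. Since there is only one cusp, $D(X)$ acts in every weight as $F\mapsto\sum_i d_i(X)F|b_i$. Here $d_i\in\C[X^{\pm1}]$, and $b_i\in P(\Q)\cap\bar G(\R)^+$ is integral away from $p$. Write $b_i$ as the translation by $B_i$ followed by a linear map $m_i$ which multiplies $\det$ by $\delta_i$. Let $m_i^*$ be the inverse adjoint of $m_i$. The $T$-th coefficient of $F|b_i$ is $\delta_i^{l/2}\e((T,B_i))A(m_i^*T)$. So that of $D(\alpha_p)F$ is
$$\det(T)^{(l-9)/2}R_T(\alpha_p)\prod_{p'\ne p}\widetilde f_T^{p'}(\alpha_{p'}),\qquad R_T=\sum_id_i\,\delta_i^{9/2}\,\e((T,B_i))\,\widetilde f^p_{m_i^*T}.$$
We may assume that $T$ is integral away from $p$. The Laurent polynomial $R_T$ does not depend on the weight. The same formula for $\mathcal E_{l'}$ shows that it has infinitely many zeros, so $R_T=0$. For $G'$ the proof is the same, with $\delta_i^{5/2}$ in place of $\delta_i^{9/2}$.
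\end{proof}

\begin{corollary}\label{maass}
\begin{enumerate}
\item $M$ is a Hecke eigenform. Its exponent at $p$ is $\rho'+t\ve_1$, where $p^{(t+5)/2}=\alpha_p^{-1}$.
\item Let $M'$ be a right derivative of $M$. If $r\in SO_8(\A)$ fixes $S$, then $M'_S(ry)=M'_S(y)$ for all $y\in G'(\R)^+G'(\A_f)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The series $\mathcal E_{l'}$ has exponent $\rho'-(l'-4)\ve_1$, so its Hecke eigenvalues are Laurent polynomials in $p^{(l'-9)/2}$. Now Lemma \ref{special} gives (1). For (2), let $nmk$ be an Iwasawa decomposition of the finite part of $y$ with respect to $P'$. By the computation in the proof of the lemma, $M_S(y)$ depends only on the following data: $j(y_\infty,Z_0)$, $(S,y_\infty Z_0)$, $(S,n)$, the multiplier of $m$, and ${}^tmS$. None of them changes when $y$ is replaced by $ry$. Taking right derivatives gives (2).
\end{proof}

\subsection{Differential operators}
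Let $F$ be holomorphic on $\frak T$, and let $F_n$ be the part of degree $n$ of its Taylor series in $w$. Let $\partial$ be differentiation in $Z$ in the direction $ww^*$, so that $\partial$ multiplies $\e((S,Z))$ by $2\pi i(S,ww^*)$. For a weight $l\ge2$, put
\begin{equation}\label{Dnu}
D_\nu F=\sum_{0\le j\le\nu/2}c_j(\partial\,\partial_\tau)^jF_{\nu-2j},\qquad c_j=\frac{(-1)^j(l+\nu-j-2)!}{j!\,(l+\nu-2)!}.
\end{equation}

\begin{lemma}\label{cov}
For $x\in G_1(\R)$ we have $D_\nu(F|_lx)=(D_\nu F)|_{l+\nu}x$, where on the right $x$ acts on $\tau$ only. For $y\in G_2(\R)$ we have $D_\nu(F|_ly)=(D_\nu F)|y$, where on the right $y$ acts on $(Z,w)$ only.
\end{lemma}
\begin{proof}
Clearly $D_\nu$ commutes with translations in $\tau$. Put $\Lambda_n=n\tau+\tau^2\partial_\tau$. By \eqref{act1}, the lower triangular generator of $\frak{sl}_2$ replaces $F_n$ by $-(\Lambda_{l+n}F_n+\partial F_{n-2})$. The first claim now follows from the identities
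$$\partial_\tau^j\Lambda_n=\Lambda_{n+2j}\partial_\tau^j+j(n+j-1)\partial_\tau^{j-1},\qquad j(l+\nu-j-1)c_j+c_{j-1}=0.$$

If $F$ vanishes to order $n$ along $w=0$, the Casimir operator $\Delta$ of $G_1$ multiplies $F_n$ by $\kappa_n=(l+n)(l+n-2)$. These numbers are distinct. Put $E=\prod_{n<\nu}(\Delta-\kappa_n)/(\kappa_\nu-\kappa_n)$. Then $EF$ vanishes to order $\nu$, and the first claim gives $D_\nu F=D_\nu EF=(EF)_\nu$. As $E$ commutes with $G_2(\R)$, the second claim follows from \eqref{act2}.
\end{proof}

It follows that $D_\nu F_f$ is a cusp form in each of $Z$ and $\tau$, and that
\begin{equation}\label{expand}
D_\nu F_f=\sum_{h\in\B_{l+\nu}}\frac{\F_{f,h}(Z,w)\,h(\tau)}{\langle h,h\rangle}.
\end{equation}
Since $A(S,v,1)=B(S-vv^*)$, the coefficient of $q$ in $F_f$ is $\theta(Z,w)M(Z)$, where
$$\theta(Z,w)=\sum_{v\in\frak o^2}\e\big((vv^*,Z)+(v,w)\big).$$
For a power series $\phi(Z,w)$ in $w$, define $\phi\|y$ by $(\phi q)|_4y=(\phi\|y)q$. Both $\theta Mq$ and $M$ are $\Gamma_2$-invariant, so $\theta\|y=\theta$ for $y\in\Gamma_2$. By \eqref{comm}, the projection $\phi\mapsto\phi^{(a)}$ commutes with $\|y$ and with $\partial$. Hence $\theta^{(a)}$ is also $\Gamma_2$-invariant, and the coefficient of $q$ in \eqref{expand} gives
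\begin{equation}\label{first}
\Psi_a:=q^{-1}D_\nu(\theta^{(a)}Mq)=\sum_{h\in\B_{l+\nu}}\frac{\F^{(a)}_{f,h}}{\langle h,h\rangle}.
\end{equation}

\section{Orbit decomposition}
Fix a prime $p$, and let $\G$ be $H$ or $G'$. Let $\widetilde\G$ and $\widetilde K$ be the inverse images of $\G(\Q_p)$ and $\G(\Z_p)$ in $\G^{sc}(\overline\Q_p)$. In a representation of $\G^{sc}$ we consider only $\overline\Q_p^\times$-multiples of non-zero rational vectors, and we use the norm $\|\cdot\|$ of a Chevalley lattice. The kernel of $\widetilde\G\to\G(\Q_p)$ acts on irreducible representations by roots of unity, so it fixes all the functions considered below.

We shall use two $\widetilde\G$-stable sets $\Y$ of triples $\xi=(\xi_1,\xi_2,\xi_3)$, where $\xi_i$ lies in an irreducible representation of highest weight $\mu_i$. Let $\ell_i$ be the coordinate along the lowest weight vector, and put $n(\xi)=(\|\xi_1\|,\|\xi_2\|,\|\xi_3\|)$.

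\emph{Case I: $\G=H$.} Let $W$ be the $56$-dimensional representation of $G$, and $\mathcal C$ the cone of its extreme vectors. In the coordinates of \cite[\S3]{KY}, the lines through the vectors $e(T)=(T,\det T,T\times T,1)$, $T\in\frak J(\Q_p)$, form the big cell in $\mathcal C$. Under $G_1\times G_2$, $W$ is the sum of $V\oplus V$ and a half-spin representation, which is $V^+$ by the proof below. Write a vector of $W$ as $(x,\sigma)$ with $x=(x_1,x_2)$, and identify it with $\xi=(x,\sigma,x_1\wedge x_2)$. Then
$$(\mu_1,\mu_2,\mu_3)=(\ve_0+\ve_1,\ \omega_+,\ \ve_1+\ve_2).$$
Let $\Y$ consist of the multiples of the $\widetilde H$-translates of the vectors $e(Z,w,\tau)$ with $N(w_2)\neq0$. Its lines are dense among those of $\mathcal C$.

\emph{Case II: $\G=G'$.} Let $\Y$ consist of the triples $(x,\sigma,x\sigma)$, where $x\in V$ is isotropic, $\sigma\in V^-$ is a pure spinor, and the Clifford product $x\sigma$ is not zero. The last condition is dense. Here
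$$(\mu_1,\mu_2,\mu_3)=(\ve_1,\ \omega_-,\ \omega_+).$$

\begin{lemma}\label{orbit}
In both cases the following hold.
\begin{enumerate}
\item Every $\widetilde K$-orbit in $\Y$ contains a point with $|\ell_i(\xi_i)|=\|\xi_i\|$ for $i=1,2,3$.
\item If $n(\xi)=n(\xi')$, there is $k\in\widetilde K$ such that each $\xi_i'$ is a unit multiple of $k\xi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Case I.} Using translations in $Z$ and $\tau$, and the unipotent elements $w_1\mapsto w_1+uw_2$ of $G_2$, we move $(Z,w,\tau)$ to the matrix $T$ whose only non-zero coordinate is $w_2$. Then $T\times T=\diag(-N(w_2),0,0)$. So $e(T)$ lies in the subspace $W_{-1}$ on which the coroot of $\ve_1+\ve_2$ has weight $-1$. This subspace is the sum of two pieces. One is the space of $2\times2$ matrices $x$, with weights $\pm\ve_0-\ve_1$ and $\pm\ve_0-\ve_2$. The other is the $w_2$-space, which lies in the half-spin representation. It contains the weight $-\omega_+$, so that representation is $V^+$.

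The vector $e(T)$ satisfies $\det x=-N(\sigma)\ne0$. The parabolic subgroup of $G_1\times G_2$ which stabilizes $W_{-1}$ acts on it through scalars and $SL_2\times SL_2\times Spin_8$, so it preserves this condition. By the Iwasawa decomposition, every $\widetilde K$-orbit contains a vector of $W_{-1}$ satisfying it. Now $Spin_8(\Z_p)$ is transitive on primitive vectors of a given norm. Together with elementary divisors, this brings the vector to the form
$$x=\diag(a,d),\quad\sigma=b\sigma_-+c\sigma_+,\qquad ad=-bc,\quad|a|\ge|d|,\quad|b|\ge|c|.$$
Here $a,b,c$ are the coordinates of weights $-\ve_0-\ve_1$, $-\omega_+$ and $\omega_+-\ve_1-\ve_2$. We have $n(\xi)=(|a|,|b|,|ad|)$, and (1) follows.

The line of this vector is determined by $b/a,c/a\in\Q_p^\times$, whose absolute values are determined by $n(\xi)$. The torus multiplies these ratios by two orthogonal roots of $E_7$. Such roots span a primitive sublattice of the root lattice. Hence the integral points of the torus of $H$ multiply the ratios by arbitrary units, which proves (2).

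\emph{Case II.} Let $v_{\pm i}\in V$ have weight $\pm\ve_i$. By the Iwasawa decomposition, we may assume that $\sigma$ is a lowest weight vector. Its annihilator is $U=\langle v_{-1},\dots,v_{-5},v_6\rangle$, and $x\notin U$. Using $SL(U)(\Z_p)$ we get $x\in cv_{-6}+U$ with $c\neq0$. As $x$ is isotropic, it has no $v_6$-component. Using $SL_5(\Z_p)$ we get $x=bv_{-1}+cv_{-6}$. The root group of $\ve_6-\ve_1$ fixes $\sigma$ and adds multiples of $c$ to $b$, so we may assume $|b|\ge|c|$. Since $x\sigma=cv_{-6}\sigma$ is a lowest weight vector, (1) follows. Finally $n(\xi)$ determines $|b/c|$, and the torus multiplies $b/c$ by a root. This proves (2).
\end{proof}

Let $r\in\widetilde\G$ act on functions by $(r\phi)(\xi)=\phi(r^{-1}\xi)$. For $s\in\R_{>0}^3$, put
$$\Omega_s(\xi)=\int_{\widetilde K}\prod_{i=1}^3|\ell_i(k\xi_i)|^{s_i}\,dk.$$

\begin{lemma}\label{span}
$\Omega_s$ is an eigenfunction of $\He_p(\G)$ with exponent $\rho+\sum s_i\mu_i$, where $\rho$ is half the sum of the positive roots. If a finite relation $\sum_jd_j\Omega_s(\xi^{(j)})=0$ holds for all $s$, then $\sum_jd_j\phi(n(\xi^{(j)}))=0$ for every function $\phi$.
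\end{lemma}
\begin{proof}
The function $\prod|\ell_i|^{s_i}$ is an eigenvector of the Borel subgroup with character $|\sum s_i\mu_i|$. The first claim follows from the Iwasawa decomposition. By Lemma \ref{orbit}(2), $\Omega_s(\xi)$ depends only on $n(\xi)$. So we may collect terms and assume that the triples $n(\xi^{(j)})$ are distinct. We must then show that all $d_j$ vanish. We have
$$\Omega_s(\xi)=\sum_{m\in\Z_{\ge0}^3}{\rm vol}_m(\xi)\prod_i\big(p^{-m_i}\|\xi_i\|\big)^{s_i}$$
with certain volumes ${\rm vol}_m(\xi)$, and ${\rm vol}_0(\xi)>0$ by Lemma \ref{orbit}(1). Suppose that some $d_j\neq0$, and choose such a $j$ with $n(\xi^{(j)})$ lexicographically largest. The term $\prod_i\|\xi_i^{(j)}\|^{s_i}$ then occurs exactly once in the relation. This contradicts the uniqueness of the coefficients of a Dirichlet series.
\end{proof}

\section{Computation of Satake parameters}
\subsection{Two local relations}
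The algebra $\He$ acts semisimply on each of our finite dimensional spaces of cusp forms. An \emph{eigencomponent} of a cusp form is a non-zero projection of it to a simultaneous eigenspace.

\begin{prop}\label{key1}
Let $\Phi$ be an eigencomponent of $\F_{f,h}^{(a)}$. For every $p$, its Satake parameter is $s(\alpha_p,\gamma,\beta_p)$ for some $\gamma\in\C^\times$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of points of ${\rm Spec}\,\He_p(H)[X^{\pm1}]$ given by $X=\alpha$ and the image of $(\diag(\eta,\eta^{-1}),s(\alpha,\gamma,\eta))$, for $\alpha,\gamma,\eta\in\C^\times$. It is the image of a finite morphism, so it is closed. Let $D(X)$ vanish on $\Sigma$.

In Case I, let $X$ act on functions by $(X\phi)(v)=p^{9/2}\phi(p^{-1/2}v)$, $v\in W$. On functions which are homogeneous of degree $t$, this is multiplication by $p^{(t+9)/2}$. Now $\Omega_s$ has degree $t=s_1+s_2+2s_3$. Its exponent is the sum of $2u_2\ve_0$ and \eqref{family}, with
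$$2u_1=t+9,\qquad2u_2=s_1+1,\qquad2u=s_2+3.$$
Hence $D(X)\Omega_s=0$ for all $s$. At each point of $\Y$ this is a finite relation as in Lemma \ref{span}. Since $\|v\|=\max(\|x\|,\|\sigma\|)$, we conclude that $D(p^{(t+9)/2})$ annihilates $\|v\|^t$ for every $t$. This holds on $\Y$, and by continuity on $\mathcal C$.

The same applies to $D(X^{-1})$, which also vanishes on $\Sigma$. The local section defining $\mathcal E_{l'}$ is $r\mapsto\|r^{-1}v_0\|^{-l'}$, where $v_0\in\mathcal C$ is a highest weight vector. Therefore $D(p^{(l'-9)/2})\mathcal E_{l'}=0$ on $\bar G(\A)$.

We claim that $D(\alpha_p)F_f=0$ on $\bar G(\R)^+$. Indeed, on this component $D(X)$ acts on forms of level one as a sum $\sum d_i(X)F|b_i$ of the kind in the proof of Lemma \ref{special}, and that proof applies word for word.

Now take right derivatives and restrict to $H$. We find that $D(\alpha_p)$ annihilates \eqref{expand}. The products of the forms $h$ with the eigencomponents of the $\F^{(a)}_{f,h}$ are linearly independent eigenfunctions of $\He_p(H)$. Hence $D(\alpha_p)$ annihilates $h\Phi$. As $D$ was arbitrary, $\alpha_p$ and the parameter of $h\Phi$ define a point of $\Sigma$. By the end of Section \ref{roots}, the parameters of $h$ and $\Phi$ are then $\diag(\eta,\eta^{-1})$ and $s(\alpha_p,\gamma,\eta)$ for some $\gamma,\eta$. Thus $\eta=\beta_p^{\pm1}$.
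\end{proof}

\begin{prop}\label{key2}
For $\alpha,\gamma\in\C^\times$ there is an ideal $\frak a_p(\alpha,\gamma)\subset\He_p(G')$, with zero set $\{s(\alpha,\gamma,\eta):\eta\in\C^\times\}$, which has the following property. Let $\varphi_1,\varphi_2$ be functions on $G'(\A)/G'(\widehat\Z)$ which generate irreducible $G'(\Q_p)$-modules. Suppose that their exponents are $\rho'+t_1\ve_1$ and $\rho'+t_2\omega_-$, where $p^{(t_1+5)/2}=\alpha$ and $p^{(t_2+5)/2}=\gamma$. Then $\frak a_p(\alpha,\gamma)$ annihilates $\varphi_1\varphi_2$.
\end{prop}
\begin{proof}
The points $(\alpha',\gamma',s(\alpha',\gamma',\eta))$ form a closed subset of the spectrum of $\He_p(G')[X_1^{\pm1},X_2^{\pm1}]$. Let $\frak a_p(\alpha,\gamma)$ be the specialization of its ideal at $X_1=\alpha$, $X_2=\gamma$.

In Case II, let $X_1$ and $X_2$ act as $p^{5/2}$ times the substitutions $x\mapsto p^{-1/2}x$ and $\sigma\mapsto p^{-1/2}\sigma$. The function $\Omega_s$ has degrees $d_1=s_1+s_3$ in $x$ and $d_2=s_2+s_3$ in $\sigma$. Its exponent is
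$$\Big(5+s_1+\frac{d_2}2,\ 4+\frac{d_2}2,\ 3+\frac{d_2}2,\ 2+\frac{d_2}2,\ 1+\frac{d_2}2,\ \frac{s_3-s_2}2\Big).$$
This is a permutation of \eqref{family}, with $2u_1=d_1+5$ and $2u=d_2+5$. As before, Lemma \ref{span} and density show that $\frak a_p(\alpha,\gamma)$ annihilates the function $\|x\|^{t_1}\|\sigma\|^{t_2}$ of an isotropic vector and a pure spinor. The two factors are eigenfunctions with the exponents of $\varphi_1$ and $\varphi_2$. So the modules they generate have those of $\varphi_1$ and $\varphi_2$ as quotients. Multiplication of functions is equivariant, and the claim follows.
\end{proof}

\subsection{Theta series of the lattice $\frak o$}
For a holomorphic function $\phi$ on $\mathbb H$, regarded in weight $k$, and for $w\in\frak C_\C$, put
$$\widetilde\phi(\tau,w)=\sum_{j\ge0}\frac{(2\pi iN(w))^j\phi^{(j)}(\tau)}{j!\,(k)_j},\qquad(k)_j=k(k+1)\cdots(k+j-1).$$
This is the Cohen--Kuznetsov series. By \cite[\S3]{EZ} it satisfies
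\begin{equation}\label{CK}
\widetilde{\phi|_kx}(\tau,w)=(c\tau+d)^{-k}\,\e\Big(\frac{-cN(w)}{c\tau+d}\Big)\,\widetilde\phi\Big(x\tau,\frac w{c\tau+d}\Big).
\end{equation}
Let $H_a(v,w)$ be the harmonic part of $(2\pi i(v,w))^a/a!$. Define harmonic polynomials $P_g$ of degree $a$ by
$$\sum_{v\in\frak o}H_a(v,w)q^{N(v)}=\sum_{g\in\B_{a+4}}g(\tau)P_g(w).$$
For $a>0$, the theta series of $E_8$ with harmonic coefficients of degree $a$ span $S_{a+4}(SL_2(\Z))$, by Waldspurger \cite{W}. Hence \emph{every $P_g$ is non-zero}. The expansion of $\e((v,w))$ in spherical harmonics gives
\begin{equation}\label{E8}
\vartheta(\tau,w):=\sum_{v\in\frak o}\e\big(N(v)\tau+(v,w)\big)=\sum_gP_g(w)\,\widetilde g(\tau,w).
\end{equation}
We regard $\mathbf P_g(r)=P_g(rw_2)$ as a vector valued automorphic form on $PGSO_8$.

Let $T_p$ be Kneser's neighbor operator for $SO_8$. It is a sum over the isotropic lines of the $z$-space modulo $p$. If $z\in\frak C_\Q$ is $p$-integral with unit norm, let $T_{p,z}$ be the partial sum over the lines orthogonal to $z$. For odd $p$, this is the neighbor operator of the subgroup $SO(z^\perp)\subset SO_8$.

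\begin{lemma}\label{kneser}
$\mathbf P_g$ is an eigenfunction of $T_p$ and of $T_{p,z}$, with eigenvalue $e\,p^{3/2}(\gamma_p+\gamma_p^{-1})$, where $e=1+p+p^2+p^3$ and $e=1+p+p^2$ respectively. It is a Hecke eigenform on $PGSO_8$. In the basis $\ve_3,\dots,\ve_6$, its exponent is $(u+\frac32,u+\frac12,u-\frac12,u-\frac32)$ with $p^u=\gamma_p$.
\end{lemma}
\begin{proof}
An adelic point gives an even unimodular lattice $\Lambda$ in the real $w_2$-space, and $\sum_gg\,\mathbf P_g$ takes there the value $\sum_{v\in\Lambda}H_a(v,\cdot)q^{N(v)}$. By triality, an isotropic line $\ell$ of the $z$-space corresponds to a maximal isotropic subspace $\Lambda_\ell/p\Lambda$ of $\Lambda/p\Lambda$, the kernel of Clifford multiplication by $\ell$. The neighbor attached to $\ell$ is $p^{-1/2}\Lambda_\ell$.

Let $v\in\Lambda\setminus p\Lambda$ with $p\mid N(v)$. The lines $\ell$ with $v\in\Lambda_\ell$ are those of a maximal isotropic subspace. This has dimension $4$ and meets $z^\perp$ in dimension $3$. So in each case $v$ is counted $e$ times. A vector of $p\Lambda$ is counted for all lines, that is, $e(1+p^3)$ times. Thus the operator sends the theta series to
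$$e\,p^{-a/2}\Big(\sum_{v\in\Lambda,\ p\mid N(v)}H_a(v,\cdot)q^{N(v)/p}+p^{a+3}\sum_{v\in\Lambda}H_a(v,\cdot)q^{pN(v)}\Big).$$
The expression in parentheses is its image under the elliptic Hecke operator $T(p)$ in weight $a+4$. This proves the first claim.

By Rallis' commutation relation (\cite{Ral}, see \cite[\S7.1]{CL}), $\mathbf P_g$ is an eigenform for the orthogonal group of the $w_2$-space, with standard parameter $\{\gamma_p^{\pm2},p^{\pm2},p^{\pm1},1,1\}$. So each eigencomponent on $PGSO_8$ has exponent $(3,2,1,0)+(u-\frac32)(1,1,1,1)$ with $p^u=\pm\gamma_p$. On it, $T_p$ has eigenvalue $(1+p+p^2+p^3)p^{3/2}(p^u+p^{-u})$. The first claim gives $p^u=\gamma_p^{\pm1}$, and both choices define the same class.
\end{proof}

As $T_p$ is self-adjoint, the polynomials $P_g$ of a given degree are mutually orthogonal for an invariant Hermitian product $\langle\ ,\ \rangle$.

\subsection{Theta series on $\frak T_2$}
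Let $\Theta^{(a)}$ be the space spanned by the functions $y\mapsto\big(\mathcal D(\theta^{(a)}\|y)\big)(Z_0,0)$, where $\mathcal D$ runs over the partial derivatives of all orders in $(Z,w)$. We regard them as functions on $G'(\A)$.

\begin{prop}\label{theta}
Every $\varphi\in\Theta^{(a)}$ is a sum $\sum_{g\in\B_{a+4}}\varphi^g$ with $\varphi^g\in\He\varphi$. If $\varphi^g\ne0$, then for every $p$ it generates an irreducible $G'(\Q_p)$-module, with exponent $\rho'+t\omega_-$ where $p^{(t+5)/2}=\gamma_p$.
\end{prop}
\begin{proof}
Since $\det(vv^*)=0$, every $\varphi'\in\He\varphi$ has $\varphi'_S=0$ for non-singular $S$. Let $\varphi'^{\,0}=\sum_d\varphi'_{\diag(0,d)}$ be its average over the translations in $z_1$. Every singular $S$ is $P'(\Q)$-conjugate to some $\diag(0,d)$. Hence $\varphi'^{\,0}=0$ implies $\varphi'=0$. As there is only one cusp, it is enough that $\varphi'^{\,0}$ vanish on $G'(\R)^+$.

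On $G'(\R)^+$, the function $\varphi^0$ is obtained from the definition of $\varphi$ by keeping the terms with $v_1=0$. By \eqref{E8}, this replaces $\theta^{(a)}$ by $\sum_{g\in\B_{a+4}}P_g(w_2)\widetilde g(z_2,w_2)$. Write $\varphi^0=\sum_g\varphi^0_g$ accordingly. Each term is left invariant under the unipotent radical of $Q'$. The element $(z_1,z,w_1)\mapsto(c^2z_1,cz,cw_1)$ of the center of $L$ multiplies it by $c^4=|\ve_1+\ve_2|^2$. Now use \eqref{CK} and \eqref{class} for $L$. For fixed $y\in G'(\R)^+$, we find that $r\mapsto\varphi_g^0(ry)$ is the pullback to $L(\A)$ of a finite sum of functions
\begin{equation}\label{const}
|\cdot|^2\otimes(\text{a function with the Hecke eigenvalues of }g)\otimes(\text{a coordinate of }\mathbf P_g).
\end{equation}
The square root of the modulus character of $Q'$ is $|\ve_1+\ve_2|^{9/2}$. By Lemma \ref{kneser} we obtain $(D\varphi)^0=\sum_g\chi_g(D)\varphi_g^0$ for $D\in\He$, where the character $\chi_g$ has exponent
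$$\big(u-\tfrac52,\ -u-\tfrac52,\ u+\tfrac32,\ u+\tfrac12,\ u-\tfrac12,\ u-\tfrac32\big),\qquad p^u=\gamma_p.$$
After changing the first two signs, this is a permutation of $\rho'+(2u-5)\omega_-$. The characters $\chi_g$ are distinct, since their traces in the standard representation determine $\gamma_p+\gamma_p^{-1}$. Choose $e_g\in\He$ with $\chi_g(e_g)=1$ and $\chi_{g'}(e_g)=0$ for the other $g'\in\B_{a+4}$. Put $\varphi^g=e_g\varphi$. Then $\varphi-\sum_g\varphi^g$ and $(D-\chi_g(D))\varphi^g$ have average zero, so they vanish.

A square integrable spherical eigenfunction generates an irreducible module. So it remains to show that $\varphi$ is square integrable. Write a point of a Siegel set as $bk$, where $b\in P'(\R)^+$ and $k$ fixes $Z_0$, and let $Y={\rm Im}(bZ_0)$. Then $\varphi(bk)$ is a combination, with bounded coefficients, of finitely many derivatives of $\theta\|b$ at $(Z_0,0)$. Hence for some $n$,
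$$\varphi(bk)\ll\det(Y)^2\sum_v\big(1+(Y,vv^*)\big)^ne^{-2\pi(Y,vv^*)}\ll\det(Y)^2.$$
The invariant measure has density $\det(Y)^{-10}$. On the Siegel set, the diagonal entries of $Y$ satisfy $y_1\gg y_2\gg1$, the off-diagonal entry is $O(y_2)$, and $\det Y\asymp y_1y_2$. The integral of $(y_1y_2)^{-6}y_2^8$ over $y_1\gg y_2\gg1$ is finite.
\end{proof}

\section{Proof of Theorem \ref{main}}
For $g\in\B_{a+4}$, let $\mathcal V_g$ be the $\He$-module generated by the products $\varphi^gM'$, where $\varphi\in\Theta^{(a)}$ and $M'$ is a right derivative of $M$. The cuspidal eigenform $M$ generates an irreducible $G'(\Q_p)$-module, and so does each non-zero $M'$. By Corollary \ref{maass} and Propositions \ref{key2} and \ref{theta}, $\mathcal V_g$ is annihilated by the ideal $\frak a_g\subset\He$ generated by all the $\frak a_p(\alpha_p^{-1},\gamma_p)$. We say that a vector valued form lies in $\mathcal V_g$ if its coordinates do. By Lemma \ref{cov},
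$$\Psi_a|y=q^{-1}D_\nu\big((\theta^{(a)}\|y)(M|_{l-4}y)q\big).$$
The Leibniz rule then shows that $\Psi_a\in\sum_{g\in\B_{a+4}}\mathcal V_g$.

Write $\Gamma(\gamma)$ for the multiset $\{\gamma^{\pm1}p^{\pm1/2},\gamma^{\pm1}p^{\pm3/2}\}$. The standard eigenvalues of $s(\alpha,\gamma,\eta)$ are $\{\alpha^{\pm1}\eta^{\pm1}\}\cup\Gamma(\gamma)$.

\emph{Separation of $h$.} Suppose that eigencomponents of $\F^{(a)}_{f,h}$ and $\F^{(a)}_{f,h'}$ have the same eigenvalues. By Proposition \ref{key1}, for each $p$ there are $\gamma,\gamma'$ with
$$\{\alpha_p^{\pm1}\beta_p^{\pm1}\}\cup\Gamma(\gamma)=\{\alpha_p^{\pm1}\beta_p'^{\pm1}\}\cup\Gamma(\gamma').$$
The elements of largest absolute value give $\gamma'=\gamma^{\pm1}$. Cancelling $\Gamma(\gamma)$ and taking exterior squares, we get $\beta_p'^2=\beta_p^{\pm2}$. Two cuspidal representations of $GL_2$ with the same adjoint lift are twists of each other \cite[Theorem 4.1.2]{Ram}. In level one this forces $h=h'$.

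It follows from \eqref{first} that every eigencomponent $\Phi$ of $\F^{(a)}_{f,h}$ is a multiple of an eigencomponent of $\Psi_a$. In particular $\Phi\in\He\Psi_a\subset\sum_g\mathcal V_g$. Let $\chi$ be its character. For each $g$ with $\chi(\frak a_g)\neq0$, apply to $\Phi$ an element of $\frak a_g$ on which $\chi$ is $1$. We get
\begin{equation}\label{member}
\Phi\in\sum_{g\in\B_{a+4},\ \chi(\frak a_g)=0}\mathcal V_g.
\end{equation}

\emph{Identification of $\gamma$.} Suppose that $\chi(\frak a_g)=0$. By Propositions \ref{key1} and \ref{key2}, for each $p$ the parameter of $\Phi$ is $s(\alpha_p,\gamma,\beta_p)=s(\alpha_p,\gamma_p,\eta)$ for some $\gamma,\eta$. We may assume $|\gamma|\ge1$. Thus
\begin{equation}\label{compare}
\{\alpha_p^{\pm1}\beta_p^{\pm1}\}\cup\Gamma(\gamma)=\{\alpha_p^{\pm1}\eta^{\pm1}\}\cup\Gamma(\gamma_p).
\end{equation}
If $g$ is cuspidal, no element of $\Gamma(\gamma_p)$ has absolute value one. Hence $\Gamma(\gamma)=\Gamma(\gamma_p)$, and $\gamma=\gamma_p^{\pm1}$. If $g=E_4$, then $\Gamma(\gamma)$ contains $p$ and $p^3$, so $\gamma$ is $p^{3/2}$ or $p^{5/2}$. In the second case the left side of \eqref{compare} has exactly one element of absolute value $p^4$, while the right side has an even number of them. So $\gamma=p^{3/2}=\gamma_p$.

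Therefore $\Phi$ has parameter $s(\alpha_p,\gamma_p,\beta_p)$ for all $p$. This determines $g$, so the sum in \eqref{member} has exactly one term. For $g\in\B_{a+4}$ with $a\le\nu$, define $\F_{f,g,h}$ as the projection of $\F^{(a)}_{f,h}$ to the eigenspace with these parameters. We have shown that
\begin{equation}\label{decomp}
\F_{f,h}=\sum_{k_g\le\nu+4}\F_{f,g,h},\qquad\F_{f,g,h}\in\mathcal V_g.
\end{equation}
Every summand is non-zero by Proposition \ref{nonzero} below.

The holomorphic cusp form $\F_{f,g,h}$ takes values in the irreducible module $\Po_{a,b}$, and has weight $l+\nu/2$ for $SO(2)$. So at infinity it generates the holomorphic discrete series with infinitesimal character
$$\Big(\frac{k_h+k_f}2-1,\ \frac{k_h-k_f}2,\ \frac{k_g}2+1,\ \frac{k_g}2,\ \frac{k_g}2-1,\ \pm\Big(\frac{k_g}2-2\Big)\Big).$$
Being a Hecke eigenform, it generates an irreducible representation of $G'(\A)$. This proves (1) and (2).

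By \eqref{family}, the eigenvalues in ${\rm Spin}^+$ are
$$\alpha_p^{\pm1}\cdot\{\gamma_p^{\pm2},1,1,p^{\pm1},p^{\pm2}\}\ \cup\ \beta_p^{\pm1}\cdot\Gamma(\gamma_p).$$
Those in ${\rm Spin}^-$ are obtained by interchanging $\alpha_p$ and $\beta_p$. This gives (3). Finally, $\pi_f\boxtimes\pi_h$ is automorphic on $GL_4$ by \cite{Ram}, and the residual representation ${\rm Speh}(\pi_g,4)$ of $GL_8$ has Satake parameter $\Gamma(\gamma_p)$. Since $\Gamma(p^{3/2})=\{1,1,p^{\pm1},p^{\pm2},p^{\pm3}\}$, (4) follows in both cases. \qed

\section{Non-vanishing}
The following orthogonality lets us read off a single summand of \eqref{decomp} from the Fourier coefficients of the sum. For a group $R$, write $[R]=R(\Q)\bs R(\A)$.

\begin{lemma}\label{orth}
Let $S>0$ be diagonal, and let $g\neq g'$ be of any weights. For every $\phi\in\mathcal V_{g'}$,
$$\int_{[SO_8]}\phi_S(r)\,\overline{\mathbf P_g(r)}\,dr=0.$$
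\end{lemma}
\begin{proof}
It suffices to treat a right translate of $\varphi M'$ by $y\in G'(\A_f)$, where $\varphi$ is a $g'$-component as in Proposition \ref{theta}. We have
$$(\varphi M')_S(ry)=\sum_X\varphi_X(ry)M'_{S-X}(ry),$$
where $X\ge0$ is singular and $S-X>0$. For $r$ in a compact set this sum is finite. We unfold it along the $SO_8(\Q)$-orbits.

The stabilizer $R$ of $X$ is $SO_8$ if $X$ is diagonal. It is $SO(z^\perp)$ if $X$ has off-diagonal entry $z\ne0$. In both cases $R$ fixes $S-X$, so $M'_{S-X}$ is left $R(\A)$-invariant by Corollary \ref{maass}(2). It is therefore enough to show that
\begin{equation}\label{inner}
\int_{[R]}\varphi_X(r_0ry)\,\overline{\mathbf P_g(r_0r)}\,dr_0=0\qquad(r\in SO_8(\A)).
\end{equation}
The group $R$ fixes pointwise a hyperbolic plane in $(\frak J_2(\Q),\det)$ which contains $X$. If $X\ne0$, take the span of $X$ and one of $\diag(1,0)$, $\diag(0,1)$. By Witt's theorem, some $\delta\in SO(\frak J_2)(\Q)\subset P'(\Q)$ carries this plane to the diagonal matrices and $X$ to some $\diag(0,d)$. Then $\delta R\delta^{-1}$ is again $SO_8$ or a group $SO(z'^\perp)$, and
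$$\varphi_X(r_0ry)=\varphi_{\diag(0,d)}(\delta r_0\delta^{-1}\cdot\delta ry).$$
The right side is a Fourier coefficient of $\varphi^0$ along the translations in $z_2$, which commute with $SO_8$. By \eqref{const}, as a function of $\delta r_0\delta^{-1}$ it is a linear combination of right translates of coordinates of $\mathbf P_{g'}$.

Now apply Lemma \ref{kneser}. For almost all $p$, both factors in \eqref{inner} are eigenfunctions of the neighbor operator of $R$ at $p$, with the eigenvalues belonging to $g'$ and to $g$. This operator is self-adjoint. By strong multiplicity one, the two eigenvalues differ for infinitely many $p$. This proves \eqref{inner}.
\end{proof}

Fix $g$, and let $a,b$ be as in Theorem \ref{main}. For $A\in\Po_\nu$, take its part of bidegree $(2b,a)$ in $(w_1,w_2)$. Project this to its radial part in $w_1$ and its harmonic part in $w_2$, and write the result as $N(w_1)^b\pr(A)(w_2)$. The map $\pr$ is $Spin_8$-equivariant. If a cusp form $\F$ has Fourier coefficient $A$ at $S=\diag(1,n)$, put
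$$\lambda_n(\F)=\langle\pr(A),P_g\rangle/\langle P_g,P_g\rangle.$$

\begin{prop}\label{nonzero}
We have
$$\sum_{n\ge1}\lambda_n(\F_{f,g,h})q^n=\frac{(2\pi)^{2b}(k_h-b-2)!}{b!\,(4\pi)^{k_h-1}\zeta(4)}\sum_{\psi\in\B_{k_f+k_g}}\frac{\langle fg,\psi\rangle}{\langle\psi,\psi\rangle}L(2,\pi_\psi\times\pi_h)\,\psi(\tau).$$
In particular $\F_{f,g,h}\ne0$.
\end{prop}
\begin{proof}
The function $r\mapsto\langle\pr\F_S(r),\mathbf P_g(r)\rangle$ is constant on $SO_8(\R)$, and so on $SO_8(\A)$ by \eqref{class}. Its value is a fixed non-zero multiple of $\lambda_n(\F)$. Hence Lemma \ref{orth} and \eqref{decomp} give $\lambda_n(\F_{f,g,h})=\lambda_n(\F_{f,h})$. We compute the latter.

For $S=\diag(1,n)$, clearing the first row and column gives
$$A(S,v,m)=B\begin{pmatrix}n&v_2\\ \bar v_2&m-N(v_1)\end{pmatrix}.$$
So the coefficient of $\e((S,Z))$ in $F_f$ is $\vartheta(\tau,w_1)M_n(\tau,w_2)$, where $M_n$ is the $n$-th Fourier--Jacobi coefficient of $M$. By \eqref{E8}, the radial part of $\vartheta(\tau,w_1)$ is $\widetilde E_4(\tau,w_1)$. By \eqref{BS}, the harmonic part of degree $a$ of $M_n$ is
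$$\sum_{m\ge1}q^m\sum_{d\mid(m,n)}d^{\,k_f+a+3}\sum_{v\in\frak o}c\Big(\frac{mn}{d^2}-N(v)\Big)H_a(v,w_2)=\sum_{g'\in\B_{a+4}}\big((fg')|T(n)\big)P_{g'}(w_2).$$
The operator $\partial$ acts as multiplication by $2\pi i(N(w_1)+nN(w_2))$, and $\pr$ kills the multiples of $N(w_2)$. Since the $P_{g'}$ are orthogonal, we obtain
$$\lambda_n(\F_{f,h})=(2\pi i)^b\big\langle[E_4,(fg)|T(n)],h\big\rangle,\qquad[\phi,\psi]=\sum_{j=0}^b\frac{c_j\,\partial_\tau^j(\phi^{(b-j)}\psi)}{(b-j)!\,(4)_{b-j}}.$$

The bracket is $SL_2(\R)$-covariant from weights $(4,k_f+k_g)$ to weight $k_h$. To see this, apply \eqref{CK} and Lemma \ref{cov}, in weight $l+a$, to $D_{2b}(\e(z_1)\widetilde\phi(\tau,w_1)\psi(\tau))$. Also $[1,\psi]=c_b\psi^{(b)}$. For $\psi\in\B_{k_f+k_g}$ it follows that
$$[E_4,\psi]=c_b\sum_{x\in\Gamma_\infty\bs SL_2(\Z)}\psi^{(b)}|_{k_h}x.$$
We have $\psi^{(b)}\ll({\rm Im}\,\tau)^{2-k_h/2}$ and $h\ll({\rm Im}\,\tau)^{-k_h/2}$, so the Petersson product may be unfolded. With $a_\psi(m)$ and $a_h(m)$ the Fourier coefficients, we get
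$$\langle[E_4,\psi],h\rangle=c_b(2\pi i)^b\frac{(k_h-2)!}{(4\pi)^{k_h-1}}\sum_{m\ge1}\frac{a_\psi(m)a_h(m)}{m^{k_h-1-b}}.$$
The last sum is $L(2,\pi_\psi\times\pi_h)/\zeta(4)$. Expanding $fg$ in the basis $\B_{k_f+k_g}$ and inserting the value of $c_b$ from \eqref{Dnu} gives the formula.

Each $L(2,\pi_\psi\times\pi_h)$ is an absolutely convergent Euler product, so it is non-zero. Since $fg$ is a non-zero cusp form, $\langle fg,\psi\rangle\ne0$ for some $\psi$. The forms $\psi$ are linearly independent, and so the right side of the formula is not zero.
\end{proof}

\end{document}
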